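# The dynamical threshold and the solution time of walk-SAT on random K-XOR-SAT

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study walk-SAT on random $K$-XOR-SAT with $N$ variables and $M=\alpha N$ clauses, where a step is random with probability $q$ and greedy otherwise. For large $K$ we prove that there are two dynamical regimes, separated at $\alpha=(1+o_K(1))/(qK)$. Below this density the solution time is linear. Above it the time is $\exp[(I+o_K(1))M]$ with an explicit $I$, and restarts do not lower the exponent. If $q$ is of order $1/\ln K$, the linear regime extends to the clustering threshold, to leading order.

## I. Introduction

Walk-SAT repeatedly picks a violated clause and flips one of its variables. On random formulas it is observed to be fast at low clause density and exponentially slow at high density, with the change occurring well inside the satisfiable phase.

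Barthel, Hartmann and Weigt [1], and independently Semerjian and Monasson [2], explained this by a plateau of the energy, which the algorithm leaves only through a rare fluctuation. For the pure random walk on $K$-XOR-SAT they predicted the threshold $1/K$ and the exponent of the solution time. These calculations neglect correlations, with no control of the error. The approximation of [1] also failed quantitatively when greedy steps were included. That paper ends by asking whether a better heuristic can approach the clustering transition.

Rigorous work on random formulas has mainly concerned $K$-SAT. Linear time is proved for $K=2$ [3], for $K=3$ up to $\alpha=1.63$ [4], and for large $K$ up to $2^K/(25K)$ [5]. Exponential time is proved above $C2^K(\ln K)^2/K$ [6]. For XOR-SAT, Istrate, Bonchis and Marin [7] used particle systems to bound the running time on individual instances by structural parameters. We know of no earlier proof that locates the threshold or the exponent on random XOR-SAT.

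Here we determine both for large $K$, for the algorithm of [1] with its greedy steps. For the pure walk this confirms the predictions of [1,2] asymptotically. For $q<1$ it gives formulas that those papers did not obtain, and it answers the question about clustering for large $K$. Leaf removal and decimation heuristics are already known to reach that density [8]; the point here is that walk-SAT does too.

Our linear-time proof adapts ideas from the contact process. The product bound for excursions below a permanently occupied parent is due to Bhamidi, Nam, Nguyen and Sly [9]. Combining it with a second, sharper recursion, and counting exits from balls with at most one cycle, follows Nam, Nguyen and Sly [10]. Their theorems do not apply to our process, so we prove what we need.

Section II defines the model and Sec. III states the results. Section IV treats the linear regime and Sec. V the exponential one.

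## II. The model

### A. Random K-XOR-SAT

A formula consists of $M=\lfloor\alpha N\rfloor$ independent clauses. Each is an equation modulo 2 on a uniformly random set of $K$ variables, with a random right-hand side. Let $d_i$ be the number of clauses containing variable $i$, and let $c=K\alpha$ be its limiting mean. A variable with $d_i=1$ is a *leaf*. "With high probability" (w.h.p.) refers to $N\to\infty$ with all other parameters fixed.

We use one known fact about this model. For $K\ge3$ and $\alpha$ below

$$\alpha_{\rm clust}=\frac1K\min_{t>0}\frac{t}{(1-e^{-t})^{K-1}}=\frac{\ln K+\ln\ln K+O(1)}K,$$

the 2-core is w.h.p. empty [11], so the equations are linearly independent. This density is also the clustering threshold [12].

### B. Walk-SAT

The algorithm starts from a uniformly random assignment. In each step it selects a uniformly random violated clause and flips one of its variables:

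- with probability $q$, a uniformly random one (*walk step*);
- otherwise, one lying in the fewest satisfied clauses, with ties broken uniformly (*greedy step*).

Let $T$ be the number of flips until a solution is reached.

## III. Results on the behavior of walk-SAT

**Theorem 1.** *For every $\varepsilon\in(0,1)$ there are $K_0$ and $C$ with the following property. Suppose $K\ge K_0$ and*

$$qc\le1-\varepsilon,\qquad c\le\ln K-8\ln\ln K,\qquad q\ge(\ln K)^{-2}.\tag{1}$$

*Then there is a set $\mathcal G$ of formulas, of probability $1-o(1)$, such that $\mathbb E[T\,\mathbf 1_{\mathcal G}]\le CM/q$ for large $N$.*

In particular, $q=1/(2\ln K)$ gives linear time up to $\alpha=(\ln K-8\ln\ln K)/K=(1-o_K(1))\,\alpha_{\rm clust}$.

For the second regime, define

$$\Psi(x,z)=z\,e^{cx(z-1)}\Big[1-q+q\,e^{-c(1-x)(1-1/z)}\Big],\qquad 0\le x\le1.\tag{2}$$

This is $\mathbb E z^{-\Delta}$ for $\Delta=s-u-1$, where $u\sim{\rm Po}(cx)$ and, independently, $s\sim{\rm Po}(c(1-x))$ with probability $q$ and $s=0$ otherwise. If $qc>1$, then $\mathbb E\Delta>0$ exactly when

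$$x<x_*=\frac{qc-1}{c(1+q)}<\frac12.$$

The function $y\mapsto\Psi(x,e^y)$ is strictly convex, equals 1 at $y=0$, and tends to infinity. For $x<x_*$ it therefore takes the value 1 at a unique $y(x)>0$. Set $y(x)=0$ for $x\ge x_*$. The implicit function theorem, applied to $(\Psi(x,e^y)-1)/y$, shows that $y(x)$ is Lipschitz. Put

$$I=I(c,q)=\int_0^{x_*}y(x)\,dx>0 .$$

**Theorem 2.** *Fix $q\in(0,1]$, $c>1/q$ and $\delta>0$, and let $K\ge K_0(q,c,\delta)$. W.h.p. the formula is satisfiable and, over the randomness of the algorithm,*

$$\mathbb P(T\le t)\le(t+1)\,e^{-(I-\delta)M}\quad\text{for all }t\ge0,\qquad\quad\mathbb ET\le e^{(I+\delta)M}.\tag{3}$$

Summing the first bound over runs shows that no restart schedule lowers the exponent. Together, the theorems place the transition for fixed $q$ at $c=1/q$ as $K\to\infty$.

For $q=1$, $\ln\Psi$ is the Hamiltonian of the Poissonian path integral in [1], and $\alpha I$ is its action along the zero-energy path. Solving $\Psi=1$ for $x$ and integrating by parts gives

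$$I(c,1)=\ln\frac{2z_0}{1+z_0}-\frac1c\int_1^{z_0}\frac{\ln z}{z^2-1}\,dz,\qquad \ln z_0=c\Big(1-\frac1{z_0}\Big),\quad z_0>1.$$

Near the threshold, $I(c,1)=(c-1)^2/2+O((c-1)^3)$. The onset is thus quadratic, whereas [1] suggested a square root.

## IV. An ancestor process for the linear-time behavior

A plain drift argument does not prove Theorem 1. For fixed $K$, a positive fraction of the variables have degree far above $K/q$, and near them violated clauses tend to multiply. We must bound the time lost in such places.

Throughout this section (1) holds, $K$ is large in terms of $\varepsilon$, and

$$\lambda=q/K,\qquad\theta=1+\varepsilon/20,\qquad\kappa=8/\varepsilon,\qquad A=8\kappa\theta .$$

### A. Tracing a violated clause backwards

Give each clause a Poisson clock of rate 1. Each ring carries an independent *mark* $J$, a subset of the variables of the clause.

- With probability $q$ it is a *walk mark*, consisting of one uniformly random variable.
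- With probability $1-q$ it is empty if the clause has a leaf, and contains all $K$ variables if not.

When a violated clause rings, flip the marked variable in the first case and make a greedy step in the second. The resulting flips are those of walk-SAT.

A greedy step in a clause with a leaf violates no clause, since the leaf lies in no satisfied clause. Hence, after a ring of $b$, the clause $b$ is satisfied and every newly violated clause contains a variable of $J$. Let $\beta_b$ be the probability that $J$ contains a given variable of $b$. Then $\lambda\le\beta_b\le1$, and $\beta_b=\lambda$ if $b$ has a leaf.

The *ancestor process* $\xi$ is a set of clauses that evolves as follows. At a ring of $b$, call a variable *occupied* if it lies in a clause of $\xi\setminus\{b\}$. Put $b$ into $\xi$ if the mark contains an occupied variable, and remove it otherwise. This rule is monotone and commutes with unions. Let $\tau(a)$ be the expected extinction time starting from $\{a\}$.

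**Lemma 1.** *For any formula and initial assignment, $\mathbb ET\le\sum_a\tau(a)$.*

*Proof.* Suppose $a$ is violated at time $t$, and run $\xi$ from $\{a\}$ through the rings in reverse order. We claim that $\xi$ always contains a violated clause.

Indeed, let $e\in\xi$ be violated just after a ring of $b$. Then $e\ne b$, so $e$ stays in $\xi$. Either $e$ was already violated before the ring, or $b$ was violated and its mark meets $e$. In the second case $b$ is put into $\xi$.

So the probability that $a$ is violated at time $t$ is at most the probability that $\xi$ survives for time $t$. Flips occur at a rate equal to the number of violated clauses. Sum over $a$ and integrate over $t$. ∎

### B. Two bounds on trees

A *branch* $\mathcal T_u$ is a finite set of clauses forming a tree with root $u$. Each clause has one parent variable and $K-1$ child variables. Its children are the other clauses of the branch that contain its child variables. No variables are shared apart from those prescribed by the tree. Marks keep the law they have in the full formula.

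The *driven process* on $\mathcal T_u$ ignores all rings outside $\mathcal T_u$ and counts the parent variable of $u$ as always occupied. It jumps from $\emptyset$ to $\{u\}$ at rate $\beta_u$. It can return to $\emptyset$ from any state by removing the deepest clauses first. Define

$$w_u(\xi)=\sum_{b\in\xi\cap\mathcal T_u}\theta^{{\rm dist}(u,b)},$$

where the distance counts generations of clauses. Let $L_u\ge1$ be the expected time integral of $w_u$ over an excursion from $\{u\}$ to $\emptyset$. Put $\Lambda_u=\beta_uL_u/\lambda$.

**Lemma 2.** *Consider the ancestor process restricted to a set $S$ of clauses together with disjoint branches $\mathcal T_u$. Each branch meets the rest only in its parent variable. One variable of $S$ may be counted as always occupied. Suppose every clause of $S$ has at least $K/2$ variables that are neither always occupied nor in another clause of $S$.*

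*Starting from any subset of $S$, the expected integral of $1+\sum_uw_u$ until extinction is at most*

$$(6/q)^{|S|}\prod_u(1+8\lambda\Lambda_u).$$

*Proof.* Run the driven processes $\zeta^u$ from $\emptyset$ forever, using the same rings. Then $\xi\cap\mathcal T_u\subseteq\zeta^u$. The $\zeta^u$ are independent of each other and of the rings in $S$.

Let $t_u\le L_u$ be the mean duration of an excursion of $\zeta^u$. In stationarity, $\zeta^u$ is empty with probability $1/(1+\beta_ut_u)$, and $w_u$ has mean $\beta_uL_u/(1+\beta_ut_u)$.

Cut time into blocks, each containing exactly one unit of time during which all $\zeta^u$ are empty. The blocks are i.i.d. By the ergodic theorem, the mean integral of $1+\sum_uw_u(\zeta^u)$ over a block is

$$\prod_u(1+\beta_ut_u)\Big(1+\sum_u\frac{\beta_uL_u}{1+\beta_ut_u}\Big)\le\prod_u(1+2\beta_uL_u).$$

Consider the event that a block contains no excursion and each clause of $S$ rings exactly once in it, with a walk mark on one of the $K/2$ variables from the hypothesis. It has probability at least $(q/2e)^{|S|}\prod_ue^{-\beta_u}$. Such a block leaves $\xi$ empty.

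Wald's identity now gives the claim, because $e^\beta(1+2\beta L)\le1+8\beta L$ for $\beta\le1\le L$. ∎

This bound is always available, but it loses a constant factor in the density. The next one is sharp in typical surroundings.

**Lemma 3.** *Suppose the root $a$ of a branch has a leaf and at most $1/\lambda$ children, with at most $K^{1/4}$ on each child variable. If $\Lambda_u\le K^{1/4}$ for all its children $u$, then*

$$\Lambda_a\le\theta(1+\theta^2\sigma),\qquad\sigma=\lambda\sum_u\Lambda_u .$$

*Proof.* Let $f_u(\xi)$ be the expected integral of $w_u$ until the driven process on $\mathcal T_u$, started from $\xi\cap\mathcal T_u$, is empty. This is an increasing function of $\xi$.

We compute drifts in the driven process on $\mathcal T_a$, at a state $\xi\ne\emptyset$. Write $\chi=\mathbf 1\{a\in\xi\}$, and let $k\le\sum_uw_u$ be the number of $\mathcal T_u$ that meet $\xi$.

If $\mathcal T_u$ meets $\xi$, monotonicity shows that $f_u$ has drift at most $-w_u$. If not, its drift is $\lambda\Lambda_u$ when its parent variable is occupied, and zero otherwise. That variable can be occupied only by $a$ or by a sibling on the same variable. Hence

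$${\rm drift}\Big(\sum_uf_u\Big)\le-\sum_uw_u+\sigma\chi+K^{-1/2}k .$$

Since $a$ has a leaf and $\chi+k\ge1$,

$${\rm drift}(\chi)\le-\chi+\lambda(1+k)\le-(1-\lambda)\chi+2\lambda k .$$

Let $Y=\theta(1+\theta^2\sigma)$, which is $O(K^{1/4})$, and let $F=Y\chi+\theta^2\sum_uf_u$. For large $K$,

$$Y(1-\lambda)-\theta^2\sigma\ge1,\qquad\theta^2(1-K^{-1/2})-2\lambda Y\ge\theta .$$

So $F$ has drift at most $-\chi-\theta\sum_uw_u=-w_a$. Dynkin's formula gives $\Lambda_a=L_a\le F(\{a\})=Y$. ∎

### C. A score that controls rare regions

In a finite tree of clauses, let $n_a$ be the number of children of $a$. Call $a$ *regular* if

- some child variable has no children,
- no child variable has more than $K^{1/4}$ children, and
- $\lambda n_a\le1-\varepsilon/2$.

Set $g(a)=0$ if $a$ is regular, and $g(a)=(\ln K)^2(1+n_a/K)$ otherwise. Define the *score* recursively by

$$m(a)=g(a)+\sum_{u\text{ child of }a}(m(u)-1)_+ .$$

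Adding clauses to the tree can only increase scores. For large $K$,

$$e^{A\lambda n_a}\le e^A\ \ (a\text{ regular}),\qquad K^2e^{A\lambda n_a}\le\theta^{g(a)}\ \ (\text{otherwise}).\tag{4}$$

**Lemma 4.** *Cut the tree at any depth, keeping $n_a$, regularity and scores from the uncut tree. If $\mathcal T_a$ is then a branch in which every regular clause has a leaf, then $\Lambda_a\le\kappa\theta^{m(a)}$.*

*Proof.* We use induction on the height. For each child $u$, the induction hypothesis gives

$$1+8\lambda\Lambda_u\le e^{A\lambda}\,\theta^{(m(u)-1)_+}.\tag{5}$$

Since $w_a\le\theta(1+\sum_uw_u)$, Lemma 2 with $S=\{a\}$ gives

$$L_a\le(6\theta/q)\prod_u(1+8\lambda\Lambda_u).\tag{6}$$

*Case 1: $a$ is not regular.* We have $\Lambda_a\le L_a/\lambda$ and $6\theta/(q\lambda)\le K^2$. So (4)–(6) give $\Lambda_a\le\theta^{m(a)}$.

*Case 2: $a$ is regular and some child $v$ has $\kappa\theta^{m(v)}>K^{1/4}$.* Then

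$$1+8\lambda\Lambda_v\le(K^{-1/4}+8\lambda)\kappa\theta^{m(v)}\le2K^{-1/4}\kappa\theta\cdot\theta^{(m(v)-1)_+}.$$

Use this for $v$ and (5) for the other children. From (6),

$$\Lambda_a\le\frac{12\theta^2e^A}{qK^{1/4}}\,\kappa\theta^{m(a)}\le\kappa\theta^{m(a)}.$$

*Case 3: $a$ is regular and has no such child.* Lemma 3 applies, and $m(u)\le m(a)+1$ for every child. Therefore

$$\Lambda_a\le\theta^{m(a)}\big[\theta+\theta^4(1-\varepsilon/2)\kappa\big]\le\kappa\theta^{m(a)},$$

because $\theta^4(1-\varepsilon/2)\le1-\varepsilon/4$ and $\kappa\varepsilon/4=2\ge\theta$. ∎

Let $c'=c+\varepsilon/4$ and $\gamma=(\ln K)^3$.

**Lemma 5.** *Consider a Galton–Watson tree of finite depth in which each child variable has ${\rm Po}(c')$ children. The root may have $K-1$ or $K$ child variables. Then $\mathbb Ee^{\gamma m({\rm root})}\le2$.*

*Proof.* By (1), the first regularity condition fails with probability at most

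$$(1-e^{-c'})^{K-1}\le\exp[-(\ln K)^8/2].$$

By Poisson tail bounds, the second fails with probability $\exp[-\Omega(K^{1/4})]$. The third fails with probability $\exp[-\Omega(\varepsilon^2K)]$, since $qc'\le1-3\varepsilon/4$. So a clause is irregular with probability $p\le2\exp[-(\ln K)^8/2]$.

By induction on the depth, each child satisfies $\mathbb Ee^{\gamma(m(u)-1)_+}\le1+2e^{-\gamma}$. Independence of the subtrees and Cauchy–Schwarz give

$$\mathbb Ee^{\gamma m(a)}\le\mathbb E(1+2e^{-\gamma})^{n_a}+p^{1/2}\Big(\mathbb E\,e^{2(\ln K)^5(1+n_a/K)}(1+2e^{-\gamma})^{2n_a}\Big)^{1/2}.$$

Here $n_a$ is Poisson with mean at most $K\ln K$. The first term is $1+o_K(1)$, and the last expectation is $\exp[O((\ln K)^6)]$. Hence the second term is $o_K(1)$. ∎

### D. Proof of Theorem 1

Put $R=\lfloor\ln N/(100\ln K)\rfloor$ and $R'=\lfloor R/\ln K\rfloor$.

**Exploration.** Explore the formula breadth first from a root clause $a$, whose $K$ variables are its child variables. To process a variable, take all undiscovered clauses containing it as its children, and list their other variables as their child variables. A variable that was listed before is entered as a childless *copy*. Stop when the child variables of all clauses of depth at most $R$ have been processed. Let $m(a)$ be the score of the root in this tree.

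As long as at most $N^{1/10}$ variables have been listed, each number of children is conditionally dominated by ${\rm Po}(c')$. Each new entry is a copy with conditional probability $O(N^{-9/10})$.

The dominating Galton–Watson tree has mean offspring below $K^2$ and all moments finite. Its size therefore has $L^{20}$ norm $O(K^{2R})=O(N^{1/50})$. It follows that

- more than $N^{1/10}$ variables are listed with probability $O(N^{-8/5})$;
- at least one copy occurs with probability $O(N^{-4/5})$;
- at least two copies occur with probability $O(N^{-8/5})$.

Also, $2\ln N/\gamma\le R'/4$ for large $K$ and $N$. By Lemma 5 and Markov's inequality, the following event $\mathcal G$ has probability $1-o(1)$:

- every exploration lists at most $N^{1/10}$ variables, has at most one copy, and has $m(a)\le R'/4$;
- at most $N^{1/4}$ explorations have a copy;
- all degrees are at most $\ln N$.

Lemma 5 also gives $\mathbb E[\theta^{m(a)}\mathbf 1_{\mathcal G}]\le2$.

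**The process near a root.** Fix a formula in $\mathcal G$. For each root $a$, choose a depth $h$ and a set $S$.

1. If there is no copy, take $h=R$ and $S=\{a\}$.
2. If the copy is listed by a clause of depth greater than $R'+1$, take $h=R'$ and $S=\{a\}$.
3. Otherwise take $h=R$. Let $S$ be the union of the tree paths from $a$ to the two clauses that list the repeated variable. Then $|S|\le2R'+3$.

The clauses of depth at most $h$ consist of $S$ and disjoint branches $\mathcal T_u$. Each clause of $S$ shares at most four variables with the rest of $S$. In the branches, a childless child variable is a true leaf. Indeed, any other clause containing it would have listed a copy at depth at most $h+1$, and this can only concern a variable listed by $S$. So Lemmas 2 and 4 apply.

Let $\xi'$ be the ancestor process from $\{a\}$, restricted to depth at most $h$. Let $H(a)$ be the expected integral of $\sum_{b\in\xi'}\theta^{{\rm depth}(b)}$ until extinction. This integrand is at most $(2\theta)^{|S|}(1+\sum_uw_u)$. The definition of the score gives

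$$\sum_{e\in S}g(e)+\sum_u(m(u)-1)_+\le m(a)+|S| .$$

Combining this with Lemma 2, (4) and (5), we obtain

$$H(a)\le(C_1/q)^{|S|}\,\theta^{m(a)},\qquad C_1=12\theta^2e^A.\tag{7}$$

In all three cases, $H(a)\le\theta^{h/2}$ for large $N$. In case 3 this uses $R'\ln(C_1/q)=O(R\ln\ln K/\ln K)$.

**Exits.** An *exit* is a ring of a clause outside the region whose mark meets a clause of $\xi'$. Only clauses of depth $h$ have neighbors outside, and each has at most $K\ln N$ of them. So the expected number of exits is at most $K(\ln N)\theta^{-h}H(a)$, which tends to zero uniformly in $a$.

The update rule commutes with unions. Hence the unrestricted process is contained in the union of $\xi'$ and the ancestor processes started at the exits. The strong Markov property gives

$$\tau(a)\le H(a)+K(\ln N)\,\theta^{-h}H(a)\max_b\tau(b).\tag{8}$$

The same inequality holds with all extinction times truncated at a finite $t$. Maximizing it over $a$ and letting $t\to\infty$ yields $\max_b\tau(b)\le2\theta^{R/2}\le2N^{1/100}$.

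Substituting this into (8) gives $\tau(a)\le2H(a)$ in case 1. At most $N^{1/4}$ roots are in the other cases. By Lemma 1 and (7),

$$\mathbb E[T\mathbf 1_{\mathcal G}]\le4C_1M/q+2N^{1/4+1/100}\le5C_1M/q$$

for large $N$. ∎

## V. Large deviations in the exponential-time regime

Now $q$ and $c>1/q$ are fixed, and implied constants do not depend on $K$.

Over exponentially many steps the algorithm becomes correlated with the whole formula. We therefore establish the Poisson law for all sets of violated clauses at once. This is possible because there are only $2^M$ such sets, while the formula makes $KM$ random choices.

### A. A uniform Poisson law

Let $V$ be a set of clauses and $x=|V|/M$. For $a\in V$ and a variable $i$ of $a$, let $s$ count the clauses outside $V$ that contain $i$. Let $u$ count those in $V\setminus\{a\}$. If $V$ is the violated set, flipping $i$ changes its size by $\Delta=s-u-1$.

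Let $\nu_{a,V}$ be the empirical law of $(s,u)$ over the $K$ variables of $a$, and let $\nu_x={\rm Po}(c(1-x))\otimes{\rm Po}(cx)$.

**Lemma 6.** *For large $K$, w.h.p. every $V$ satisfies $\sum_{a\in V}\|\nu_{a,V}-\nu_x\|_1\le MK^{-1/3}$.*

*Proof.* Fill the $KM$ positions with independent uniform variables, and let $s,u$ count the other positions holding the same variable. No clause repeats a variable with probability bounded away from zero as $N\to\infty$. It therefore suffices to work in this model.

Let $D=\lceil\ln K\rceil$. Fix $V$ and a pair $(s,u)$ with $s+u\le D$, and put

$$G=\sum_{a\in V}|\nu_{a,V}(s,u)-\nu_x(s,u)| .$$

As $N\to\infty$, the $K$ pairs of a given clause become independent with law $\nu_x$, uniformly in $V$. Thus $\mathbb EG\le M/\sqrt K$ for large $N$.

Changing one position affects only two variables. Positions of type $(s,u)$ belong to variables of degree at most $D+1$. So at most $4(D+1)$ positions gain or lose this type, and $G$ changes by at most $4(D+1)/K$. The bounded differences inequality [13] gives

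$$\mathbb P\big(G>\mathbb EG+3(D+1)M/\sqrt K\big)\le e^{-9M/8}.$$

Take a union bound over the $2^M$ sets and the at most $(D+1)^2$ pairs. Since $\nu_x(s+u>D)\le1/K$, the sum in the lemma is w.h.p. at most

$$M\big[8(D+1)^3K^{-1/2}+2/K\big]\le MK^{-1/3}.\qquad∎$$

Call a clause *poor* if it has fewer than $Ke^{-c}/2$ leaves. A given clause is poor with limiting probability $e^{-\Omega(K)}$. Standard first and second moment estimates show that w.h.p.

$$\max_id_i\le\ln N,\qquad\#\{\text{poor clauses}\}\le M/K^3,\qquad\sum_iB^{d_i}=O(N)\tag{9}$$

for any fixed $B$. For large $K$ we also have $\alpha<\alpha_{\rm clust}$, so the equations are w.h.p. independent. Fix a formula with all these properties, and put $\eta=K^{-1/10}$.

**Lemma 7.** *Fix $Z\ge1$. From every assignment with $xM\ge\eta M$ violated clauses, the change $\Delta$ in one step satisfies*

$$\mathbb Ez^{-\Delta}=\Psi(x,z)+O(K^{-1/15}),$$

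*uniformly for $1\le z\le Z$.*

*Proof.* Given the selected clause $a$, a walk step samples $(s,u)$ from $\nu_{a,V}$. A greedy step samples from $\nu_{a,V}$ conditioned on $s=0$, provided this event has positive mass.

We have $\nu_x(s=0)\ge e^{-c}$. So the greedy law is within $\ell^1$ distance $2e^c\|\nu_{a,V}-\nu_x\|_1$ of $\nu_x(\cdot\mid s=0)$. This bound is trivially true when the mass is zero. By Lemma 6, the law $P$ of $\Delta$ and the law $Q$ that defines (2) satisfy

$$\|P-Q\|_1=O(K^{-1/3}/\eta).$$

In a clause that is not poor, either kind of step picks any given variable with probability at most $2e^c/K$. Since $|\Delta|\le d_i$,

$$\mathbb E_Pz^{-2\Delta}\le\frac1{\eta M}\Big[\frac{2e^c}K\sum_id_iZ^{2d_i}+\sum_{a\text{ poor}}\max_{i\in a}Z^{2d_i}\Big].$$

By (9), the first term in brackets is $O(N/K)=O(M)$. The second is at most $(M/K^3)^{1/2}(\sum_id_iZ^{4d_i})^{1/2}=O(M/K)$. Thus $\mathbb E_Pz^{-2\Delta}=O(1/\eta)$, while $\mathbb E_Qz^{-2\Delta}=O(1)$.

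By Cauchy–Schwarz, the two expectations of $z^{-\Delta}$ differ by $O((K^{-1/3}\eta^{-2})^{1/2})=O(K^{-1/15})$. ∎

Let $U$ denote the number of violated clauses. For a fixed Lipschitz function $\psi\ge0$, put $\Phi(x)=\int_0^x\psi$ and $f(U)=e^{-M\Phi(U/M)}$. Because $|\Delta|\le\ln N$, Lemma 7 implies

$$\frac{\mathbb Ef(U+\Delta)}{f(U)}=\Psi(x,e^{\psi(x)})+O(K^{-1/15})+o(1),\qquad x=U/M\ge\eta.\tag{10}$$

Below we first choose $\delta_1>0$ small in terms of $q,c,\delta$, then $K$ large, and finally $N$ large.

### B. The lower bound in Theorem 2

Take $\psi=(1-\delta_1)y$ and $x_1=x_*-\delta_1$. By strict convexity and compactness, $\Psi(x,e^{\psi(x)})$ is bounded away from 1 from below on $[0,x_1]$. So $f(U)$ is a supermartingale while $\eta M<U\le x_1M$.

Call it a *descent* if $U$ reaches $[0,\eta M]$ before exceeding $x_1M$. By optional stopping, from any assignment with $U=xM\le x_1M$ a descent has probability at most

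$$e^{-M[\Phi(x)-\Phi(\eta)]}.\tag{11}$$

If $T\le t$, then a descent begins either at time zero or just after one of at most $t$ downward crossings of $x_1M$. A crossing lands within $\ln N$ of that level. The second possibility therefore has probability at most

$$t\,e^{-M[\Phi(x_1)-\Phi(\eta)]+O(\ln N)}.$$

For the first possibility, linear independence implies that initially $U\sim{\rm Bin}(M,1/2)$. Let $\mathcal H$ be the binary entropy in natural units. For $0<x<1/2$,

$$\Psi\Big(x,\frac{1-x}x\Big)=\frac{1-x}x\big[q+(1-q)e^{c(1-2x)}\big]>1 .$$

Hence $\psi(x)\le y(x)<\ln\frac{1-x}x=\mathcal H'(x)$, and $\mathcal H-\Phi$ increases on $[0,x_1]$. Averaging (11) over the initial value gives at most

$$(M+1)\max_{x\le x_1}e^{M[\mathcal H(x)-\ln2-\Phi(x)+\Phi(\eta)]}\le(M+1)\,e^{-M[\Phi(x_1)-\Phi(\eta)]}.$$

Our choice of parameters makes $\Phi(x_1)-\Phi(\eta)>I-\delta/2$. This proves the first bound in (3).

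### C. The upper bound in Theorem 2

Take $\psi=y+\delta_1$. By strict convexity, $\Psi(x,e^{\psi(x)})>1$ on all of $[0,1]$. By compactness, (10) is then at least $1+\omega$ for some $\omega>0$, whenever $U\ge\eta M$.

Let $T_\eta$ be the first time at which $U<\eta M$. The process $(1+\omega)^{-t}f(U_t)$, stopped at $T_\eta$, is a submartingale. Since $e^{-(I+\delta_1)M}\le f\le1$, every starting assignment satisfies

$$e^{-(I+\delta_1)M}\le\mathbb P(T_\eta\le t)+(1+\omega)^{-t}.$$

So $T_\eta=O(M)$ with probability at least $\frac12e^{-(I+\delta_1)M}$.

Next, any assignment with $U<\eta M$ is within Hamming distance $2\eta M$ of a solution. To see this, note that at most $M/K^3$ clauses have no leaf. They form a consistent linear system, so they can all be satisfied by flipping a set $W$ of at most $M/K^3$ variables. By (9), this violates at most

$$\sum_{i\in W}d_i\le\Big(|W|\sum_id_i^2\Big)^{1/2}=O(M/K)$$

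further clauses. Every clause that is now violated has a leaf, and flipping one leaf in each gives a solution.

Fix this solution. Every violated clause contains a variable on which the current assignment differs from it. As in Schöning's argument [14], each step therefore reduces the distance with probability at least $q/K$. The algorithm finishes within $2\eta M$ more steps with probability at least

$$(q/K)^{2\eta M}=e^{-o_K(1)M}.$$

From any assignment, $O(M)$ steps thus succeed with probability at least $e^{-(I+2\delta_1)M}$. Repeating over consecutive time intervals gives $\mathbb ET\le e^{(I+\delta)M}$. ∎

## VI. Conclusion and outlook

For large $K$, walk-SAT on random $K$-XOR-SAT has two dynamical regimes.

- For $qK\alpha\le1-\varepsilon$, within the range (1), it runs in linear time. With small $q$ this covers the unclustered phase to leading order.
- For fixed $q$ and $K\alpha>1/q$, it must cross a barrier from the fraction $x_*$ of violated clauses to zero. This takes time $\exp[(I+o_K(1))M]$, with or without restarts.

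The proofs require large $K$. They do not decide whether the threshold of the pure walk at $K=3$ is exactly $1/3$, as the simulations in [1] suggest, and they do not treat $K$-SAT. It also remains open whether a suitable $q$ closes the gap of order $(\ln\ln K)/K$ to the clustering threshold.
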